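\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\bbHom}{\mathbb{H}\mathrm{om}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\frW}{\mathfrak{W}}
\newcommand{\Bic}{\operatorname{\mathbf{Bic}}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\WGDbl}{\mathsf{WGDbl}}
\newcommand{\Icon}{\mathsf{Bicat}_{\mathrm{icon}}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\XW}{\bbX\{W\}}
\newcommand{\CW}{\bfC\{W\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
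\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The Existence of Weakly Globular Double Categories of Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{double categories, bicategories, companions, localizations, model categories, double categories of fractions}

\begin{abstract}
This paper gives a necessary and sufficient condition for an arbitrary class of horizontal arrows in a weakly globular double category to admit a weakly globular double category of fractions. It shows that the vertical and horizontal universal properties of Paoli and Pronk then both hold, and it proves a universal property for the whole hom double category. The condition is satisfied by every bicalculus of right fractions and by every Quillen model category, but it fails for a poset with four elements.
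\end{abstract}

\maketitle

\section{Introduction}

A class $W$ of arrows in a category $\bfC$ can always be inverted, but the arrows of $\bfC[W^{-1}]$ are in general long zig-zags. A calculus of fractions shortens them to spans, both for categories \cite{GZ} and for bicategories \cite{Pr,PS}. A model structure \cite{Quillen} shortens them in another way, by replacing their endpoints.

Weakly globular double categories give a third approach. They model bicategories by strict double categories whose vertical arrows form an equivalence relation \cite{PP1}. In \cite{PP2}, Paoli and Pronk use this equivalence relation to carry the denominators of fractions. Let $\bfC$ be a category, viewed as a double category $H\bfC$ with only identity vertical arrows and cells, and let $W$ satisfy the Gabriel--Zisman conditions. They construct a weakly globular double category $\CW$ and a strict functor $H\bfC\to\CW$ which induces equivalences
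\begin{align*}
\WGDbl_{\ps,v}(\CW,\bbD)&\simeq\WGDbl_{\ps,v,W}(H\bfC,\bbD),\\
\WGDbl_{\st,h}(\CW,\bbD)&\simeq\WGDbl_{\st,h,W}(H\bfC,\bbD)
\end{align*}
for every weakly globular $\bbD$. The first is the \emph{vertical universal property}. It concerns pseudo-functors that send $W$ to precompanions. The second is the \emph{horizontal universal property}. It concerns strict functors with a $W$-friendly structure, and its proof assumes in addition that $W$ has the 3 for 2 property.

Two extensions are announced in \cite{PP2}: one to 2-categories and weakly globular double categories with suitable classes of arrows, and one to a universal property expressed in terms of double categories. We are not aware of a published account of either. In this paper we prove both, and we determine exactly which classes of arrows are suitable.

Let $\bbX$ be any weakly globular double category and $W$ any class of horizontal arrows. For $\bbX=H\bfC$ we show that being $W$-friendly can be treated as a property of a functor, and in this form the notion extends to $\bbX$ (Section \ref{friendly}). The condition on $W$ is the existence of a \emph{replacement} (Definition \ref{repl}). Roughly, every object can be moved along $W$ to a new object in such a way that all finite paths between the new objects can be written as fractions with matching denominators.

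\begin{thm}\label{main}
Let $\bbX$ be a weakly globular double category and let $W$ be any class of horizontal arrows in $\bbX$. The following are equivalent.
\begin{enumerate}
\item There is a strict functor from $\bbX$ to a weakly globular double category which has the horizontal universal property.
\item There is a strict functor $J\colon\bbX\to\XW$ to a weakly globular double category which has both the horizontal and the vertical universal property.
\item The class $W$ has a replacement.
\end{enumerate}
\end{thm}

For categories the condition is elementary, and the universal properties are those of \cite{PP2} without any change.

\begin{thm}\label{maincat}
Let $W$ be a class of arrows in a category $\bfC$ which contains the isomorphisms and is closed under composition. A weakly globular double category with the two universal properties of $\CW$ exists if and only if one can choose for each object $B$ an arrow $r_B\colon B\to RB$ in $W$ so that every finite path $RB_0\to\cdots\to RB_n$ in $\bfC[W^{-1}]$ fits in a commutative diagram
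\[
\xymatrix{
A_0\ar[r]^{f_1}\ar[d]_{w_0}&A_1\ar[r]\ar[d]_{w_1}&\cdots\ar[r]^{f_n}&A_n\ar[d]^{w_n}\\
RB_0\ar[r]&RB_1\ar[r]&\cdots\ar[r]&RB_n
}
\]
in $\bfC[W^{-1}]$, with $f_i$ in $\bfC$ and $w_i$ in $W$.
\end{thm}

In particular, the theorem of Paoli and Pronk needs neither the 3 for 2 property nor the cancellation axiom of Gabriel and Zisman, and it holds for the weak equivalences of every model category. Theorem \ref{main} also covers every bicalculus of right fractions in the sense of \cite{Pr}, and the weaker one of \cite{PS}, whose axiom on 2-cells is not needed. On the other hand, the condition can fail, and it cannot be tested on paths of bounded length. For an arbitrary $W$ we show that the vertical property and the existence half of the horizontal property can still be achieved together (Theorem \ref{always}).

Strict functors $\bbY\to\bbD$, the two kinds of transformations, and modifications form a double category $\bbHom(\bbY,\bbD)$. Our last result treats all of it at once.

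\begin{thm}\label{double}
Suppose that $W$ has a replacement and that $\bbD$ is weakly globular. Then composition with $J$,
\[
J^*\colon\bbHom(\XW,\bbD)\longrightarrow\bbHom_W(\bbX,\bbD),
\]
is surjective on objects, and it is bijective on the horizontal arrows, the vertical arrows and the cells with any given boundary. Hence it is both a horizontal and a vertical equivalence of double categories.
\end{thm}

The objects of $\bbHom_W(\bbX,\bbD)$ are the $W$-friendly functors that satisfy a normalization (Definition \ref{normal}). Every $W$-friendly functor is horizontally isomorphic to one of them.

The idea of taking denominators as new objects, with arrows between their domains as horizontal arrows, comes from \cite{PP2}. We obtain the cells differently, from a 2-categorical localization given by generators and relations, and so we never compute with equivalence classes of spans. Explicit descriptions of 2-categorical localizations are given in \cite{Pr,PS} for fractions and in \cite{DDS,DG} for model structures. Our path condition is reminiscent of the Segal condition for the Rezk nerve of a relative category, which is studied in \cite{LM,AC}. We do not use the results of those papers.

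The paper is organized as follows. Section \ref{dbl} translates functors and transformations of weakly globular double categories into the language of 2-categories. Section \ref{friendly} introduces $W$-friendly functors and replacements, and Section \ref{con} constructs $\XW$. Section \ref{univ} proves the universal properties and the necessity of the condition. Section \ref{egs} gives examples and counterexamples, and Section \ref{conc} has some concluding remarks.

\section{Double categories and 2-categories}\label{dbl}

We assume the axiom of choice and work in a universe in which the given data are small.

\subsection{Homomorphisms and icons}
In a 2-category we write $*$ for horizontal and $\cdot$ for vertical composition of 2-cells, and $p^*$ for a chosen adjoint inverse of an equivalence $p$, with $1^*=1$. A pseudo transformation $\alpha\colon\Phi\Rightarrow\Psi$ between homomorphisms has invertible 2-cells $\alpha_p\colon\Psi p\,\alpha_x\Rightarrow\alpha_y\,\Phi p$ for $p\colon x\to y$. We write $\Icon$ for the 2-category of bicategories, homomorphisms and icons \cite{icons}. Icons between homomorphisms into $\calM$ are the same as homomorphisms into the 2-category whose hom-categories are the arrow categories of those of $\calM$. Likewise, pseudo transformations are homomorphisms into the 2-category of cylinders in $\calM$ with invertible 2-cells \cite{Ben}.

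We use the following standard facts.
\begin{itemize}
\item[(T1)] Given a homomorphism $\Phi$ and equivalences $e_x\colon\Phi x\to c_x$, the formula $\Phi^e(p)=e_y\,\Phi p\,e_x^*$ defines a homomorphism, and $e$ becomes a pseudo transformation $\Phi\Rightarrow\Phi^e$.
\item[(T2)] Let $e\colon\Phi\Rightarrow\Psi$ and $e'\colon\Phi\Rightarrow\Psi'$ be pseudo transformations whose components are equivalences, and let $\theta_x\colon e_x\Rightarrow e'_x$ be invertible. There is a unique invertible icon $\lambda\colon\Psi\Rightarrow\Psi'$ with
$e'_p\cdot(\lambda_p*\theta_x)=(\theta_y*\Phi p)\cdot e_p$ for all $p\colon x\to y$.
\item[(T3)] A biequivalence which is bijective on objects is an equivalence in $\Icon$ \cite{icons}.
\item[(T4)] If the underlying category of a 2-category $\calK$ is free on a graph, then every homomorphism from $\calK$ to a 2-category is isomorphic in $\Icon$ to a 2-functor \cite{Lack}.
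\end{itemize}
Facts (T1) and (T2) hold because whiskering with an equivalence is fully faithful.

\subsection{Weakly globular double categories}
Apart from hom double categories, every double category $\bbY$ below has a posetal groupoid as its category of vertical arrows. We call the connected components of this groupoid \emph{classes}, and write $\bar A$ for the class of $A$. We write $h\bbY$ for the ordinary category of horizontal arrows. For classes $x$ and $y$, let $\bbY(x,y)$ be the category of horizontal arrows from an object of $x$ to an object of $y$, and cells between them. We use $\circ$ for horizontal and $\cdot$ for vertical composition, and $\Id_A$ and $\id_v$ for horizontal identities. Since vertical arrows are unique, cells $f\Rightarrow f'$ and $g\Rightarrow g'$ are horizontally composable as soon as $g\circ f$ and $g'\circ f'$ are defined.

A \emph{staircase} is a list $(f_1,\dots,f_n)$ with $f_i\in\bbY(x_{i-1},x_i)$. There is one empty staircase at each class. A \emph{straightening} is a horizontally composable path $(f'_1,\dots,f'_n)$ together with vertically invertible cells $f'_i\Rightarrow f_i$. A straightening of an empty staircase is an object of its class. The induced Segal maps of $\bbY$ are automatically fully faithful. So $\bbY$ is \emph{weakly globular} in the sense of \cite{PP1} precisely when every staircase has a straightening.

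Let $F,F',G,G'\colon\bbY\to\bbD$ be strict functors. A \emph{horizontal transformation} $a\colon F\Rightarrow F'$ is a natural transformation $hF\Rightarrow hF'$ together with cells $a_v\colon a_A\Rightarrow a_{A'}$, functorial in the vertical arrow $v\colon A\to A'$, such that
\begin{equation}\label{hnat}
F'\xi\circ a_v=a_u\circ F\xi
\end{equation}
for each cell $\xi$ with left side $v$ and right side $u$. A \emph{vertical transformation} $t\colon F\Rightarrow G$ is defined dually, and has cells $t_f\colon Ff\Rightarrow Gf$. Suppose that we are also given a horizontal $a'\colon G\Rightarrow G'$ and a vertical $t'\colon F'\Rightarrow G'$. A \emph{modification} with this boundary consists of cells $m_A\colon a_A\Rightarrow a'_A$ such that
\begin{equation}\label{modif}
m_{A'}\cdot a_v=a'_v\cdot m_A,\qquad t'_f\circ m_A=m_B\circ t_f
\end{equation}
for all vertical $v\colon A\to A'$ and horizontal $f\colon A\to B$. These data form the double category $\bbHom(\bbY,\bbD)$; see \cite{GP}.

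\subsection{The 2-category of staircases}
We will use a strict version of the fundamental bicategory of \cite{PP1}.

\begin{dfn}
A \emph{representation} $P\colon\bbY\to\calM$ in a 2-category $\calM$ consists of an object $Px$ for each class $x$, functors $\bbY(x,y)\to\calM(Px,Py)$, and invertible constraints $P_{g,f}\colon Pg\,Pf\Rightarrow P(g\circ f)$ and $P_A\colon1\Rightarrow P\Id_A$. These must make $P$ a homomorphism on $h\bbY$. Moreover, $P_{g,f}$ must be natural in horizontally composable pairs of cells, and $P(\id_v)\cdot P_A=P_{A'}$ for each vertical $v\colon A\to A'$. Icons and pseudo transformations between representations are defined as for homomorphisms, and are required to be natural in all cells of $\bbY$.
\end{dfn}

\begin{lma}\label{stair}
Let $\bbY$ be weakly globular. There is a 2-category $\St\bbY$ whose objects are the classes and whose 1-cells are the staircases, with a locally fully faithful representation $[-]\colon\bbY\to\St\bbY$. Every 1-cell is isomorphic to one of the form $[f]$. Every representation $P$ of $\bbY$ extends uniquely to a 2-functor $\hat P$ on $\St\bbY$, and the same is true for icons and pseudo transformations.
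\end{lma}

\begin{proof}
For a straightening $k$, let $c(k)$ be its horizontal composite, which is an identity in the empty case. Two straightenings $k,k'$ of one staircase determine an invertible cell $\tau_{k,k'}\colon c(k)\Rightarrow c(k')$. It is the horizontal composite of the termwise comparison cells, or $\id_v$ in the empty case. By interchange, $\tau_{k',k''}\cdot\tau_{k,k'}=\tau_{k,k''}$.

A 2-cell $\xi\colon p\Rightarrow q$ is a family of cells $\xi_{k,l}\colon c(k)\Rightarrow c(l)$, indexed by the straightenings $k$ of $p$ and $l$ of $q$, which is compatible with the cells $\tau$. Any one member determines the family and can be chosen arbitrarily. Vertical composition is that of $\bbY$. The 1-cells compose by concatenation. A straightening of $p'p$ splits into straightenings $k'$ of $p'$ and $k$ of $p$, with $c(k'k)=c(k')\circ c(k)$, and $\tau$ respects this splitting. So we can put $(\xi'*\xi)_{k'k,l'l}=\xi'_{k',l'}\circ\xi_{k,l}$. The axioms of a 2-category are inherited from $\bbY$. We let $[f]$ be the staircase with the single term $f$. The constraints, and the isomorphisms $p\cong[c(k)]$, are given by identity cells.

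Given $P$, put $\hat P(f_1,\dots,f_n)=Pf_n\cdots Pf_1$. For a straightening $k$ of $p$, the images of its cells and the constraints of $P$ give an invertible 2-cell $\pi_k\colon\hat Pp\Rightarrow Pc(k)$. Naturality of the constraints gives $\pi_{k'}=P\tau_{k,k'}\cdot\pi_k$. Hence
\[
\hat P\xi=\pi_l^{-1}\cdot P\xi_{k,l}\cdot\pi_k
\]
is well defined, and it preserves vertical composition. The associativity and unit axioms give $\pi_{k'k}=P_{c(k'),c(k)}\cdot(\pi_{k'}*\pi_k)$, so it also preserves horizontal composition. For $P=[-]$ the displayed formula returns $\xi$, which proves uniqueness. For icons and pseudo transformations, apply this result with arrows or cylinders in $\calM$ as the target.
\end{proof}

A strict functor $F$ between weakly globular double categories thus induces a 2-functor $\bar F$ between their 2-categories of staircases.

The fundamental bicategory $\Bic\bbY$ of \cite{PP1} has the classes as objects and the categories $\bbY(x,y)$ as homs. It composes arrows by choosing a straightening, and its constraints are the resulting comparison cells. So $f\mapsto[f]$ is an equivalence $\Bic\bbY\to\St\bbY$ in $\Icon$, which identifies $\Bic F$ with $\bar F$ up to an invertible icon. We will use two results of Paoli and Pronk. Here $\WGDbl_{\ps,v}$ is the 2-category of weakly globular double categories, pseudo-functors (pseudo-natural maps of horizontal nerves), and vertical transformations.

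\begin{thm}[\cite{PP1} and {\cite[Section 3]{PP2}}]\label{PP}
The 2-functor $\Bic\colon\WGDbl_{\ps,v}\to\Icon$ is a biequivalence. A horizontal arrow of $\bbY$ is a precompanion if and only if it is an equivalence in $\Bic\bbY$.
\end{thm}

The reader may take the second statement as the definition of a precompanion.

\subsection{Double categories from homomorphisms}\label{EP}
Let $\bfA$ be a category and let $P\colon\bfA\to\calM$ be a homomorphism into a 2-category which is surjective on objects. We define a double category $\bbE(P)$ with $h\bbE(P)=\bfA$. There is a unique vertical arrow $v\colon A\to A'$ if $PA=PA'$, and none otherwise. The cells $f\Rightarrow f'$ are the 2-cells $Pf\Rightarrow Pf'$, and
\[
\zeta\circ\xi=P_{g',f'}\cdot(\zeta*\xi)\cdot P_{g,f}^{-1},\qquad \id_v=P_{A'}\cdot P_A^{-1}.
\]
The axioms for a homomorphism make this composition strictly associative and unital, and $P$ becomes a representation of $\bbE(P)$. We say that $P$ \emph{lifts paths} if every finite path in $\calM$ is termwise isomorphic to the image of a path in $\bfA$.

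\begin{lma}\label{lift}
If $P$ lifts paths, then $\bbE(P)$ is weakly globular and $\hat P\colon\St\bbE(P)\to\calM$ is a biequivalence which is bijective on objects.
\end{lma}

\begin{proof}
A lift of the image of a staircase is a straightening of it. The 2-functor $\hat P$ is bijective on objects and fully faithful on the 1-cells $[f]$, hence locally fully faithful. Lifting paths of length one shows that it is locally essentially surjective.
\end{proof}

\begin{lma}\label{glue}
Let $\bbD$ be weakly globular, let $Q\colon\bbY\to\St\bbD$ be a representation, and let $F\colon h\bbY\to h\bbD$ be a functor. Suppose that $\lambda\colon Q\Rightarrow[F-]$ is an invertible icon between homomorphisms on $h\bbY$. Then $F$ extends uniquely to a strict functor $\bbY\to\bbD$ for which $\lambda$ is natural in all cells.
\end{lma}

\begin{proof}
Since $\overline{FA}=Q\bar A$, the functor $F$ respects classes, and this defines it on vertical arrows. For $\xi\colon f\Rightarrow g$ we must put $[F\xi]=\lambda_g\cdot Q\xi\cdot\lambda_f^{-1}$. This preserves vertical composition and vertical identities. It preserves horizontal composition and the cells $\id_v$ by the two axioms for an icon and the naturality of the constraints of $Q$ and $[-]$.
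\end{proof}

\subsection{Transformations}
Let $F,F'\colon\bbY\to\bbD$ be strict functors between weakly globular double categories. A natural transformation $a\colon hF\Rightarrow hF'$ gives a pseudo transformation $[a]$ between the homomorphisms $[F-]$ and $[F'-]$ on $h\bbY$. For $f\colon A\to B$, its 2-cell $[a]_f$ is
\[
[F'f][a_A]\cong[F'f\circ a_A]=[a_B\circ Ff]\cong[a_B][Ff].
\]
A \emph{shadow} of $a$ is a pseudo transformation $\alpha\colon\bar F\Rightarrow\bar F'$ together with invertible 2-cells $\kappa_A\colon\alpha_{\bar A}\Rightarrow[a_A]$ such that
\begin{equation}\label{shadow}
(\kappa_B*[Ff])\cdot\alpha_{[f]}=[a]_f\cdot([F'f]*\kappa_A)
\end{equation}
for all $f\colon A\to B$. Choose a base object in each class of $\bbY$. We call a shadow \emph{based} if $\kappa_A$ is an identity whenever $A$ is a base object.

\begin{lma}\label{trafo}
\begin{enumerate}
\item A shadow of $a$ makes $a$ a horizontal transformation, with $[a_v]=\kappa_{A'}\cdot\kappa_A^{-1}$. Every horizontal transformation arises in this way from a unique based shadow.
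\item A horizontal transformation is invertible if all the arrows $a_A$ are.
\item Vertical transformations $F\Rightarrow G$ are the same as icons $\bar F\Rightarrow\bar G$.
\item Let $a,a',t,t'$ be the boundary of a modification, and let $(\alpha,\kappa)$ and $(\alpha',\kappa')$ be the based shadows of $a$ and $a'$. The modifications with this boundary correspond bijectively to the families of 2-cells $\mu_x\colon\alpha_x\Rightarrow\alpha'_x$ such that
\begin{equation}\label{mu}
\alpha'_p\cdot(t'_p*\mu_x)=(\mu_y*t_p)\cdot\alpha_p
\end{equation}
for all 1-cells $p\colon x\to y$ of $\St\bbY$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Given 1-cells $\alpha_x$ and invertible 2-cells $\kappa_A$, equation (\ref{shadow}) defines invertible 2-cells $\alpha_{[f]}$. They are compatible with the constraints because the $[a]_f$ are. Let $\xi\colon f\Rightarrow g$ be a cell with sides $v$ and $u$. After conjugation by $\kappa$, naturality of $\alpha$ in $\xi$ reads
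\[
([a_u]*[F\xi])\cdot[a]_f=[a]_g\cdot([F'\xi]*[a_v]).
\]
By naturality of the constraints this is (\ref{hnat}). So by Lemma \ref{stair} we have a shadow precisely when we have a horizontal transformation. For a given horizontal transformation, a based shadow must have $\kappa_A=[a_v]$, where $v$ is the vertical arrow from the base object to $A$, and this choice works.

(2) We need horizontal inverses for the cells $a_v$, which are vertically invertible. The constraints make $[a_A^{-1}]$ an adjoint inverse of $[a_A]$. Taking the mate of $[a_v]^{-1}$ gives a cell $\xi\colon a_A^{-1}\Rightarrow a_{A'}^{-1}$ which, together with $a_v$, is compatible with the units and counits. These compatibilities say that $\xi\circ a_v=\id_{Fv}$ and $a_v\circ\xi=\id_{F'v}$.

(3) Both are the icons between the representations $[F-]$ and $[G-]$.

(4) The first equation in (\ref{modif}) says that $\mu_{\bar A}=(\kappa'_A)^{-1}\cdot[m_A]\cdot\kappa_A$ depends only on $\bar A$. By (\ref{shadow}), the second is then (\ref{mu}) for $p=[f]$. The 1-cells that satisfy (\ref{mu}) include the identities and are closed under composition.
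\end{proof}

\section{$W$-friendly functors and replacements}\label{friendly}

From now on $\bbX$ is weakly globular, $W$ is a class of horizontal arrows in $\bbX$, and $\calK=\St\bbX$. We write $\frW$ for the class that consists of the 1-cells $[w]$ with $w\in W$ and all identity 1-cells of $\calK$.

\subsection{The localization}
Let $\iota\colon\calK\to\calL$ be obtained by freely adjoining, for each non-identity $w\in\frW$, a 1-cell $w^*$ and invertible 2-cells $1\Rightarrow w^*w$ and $ww^*\Rightarrow1$ subject to the triangle identities. The underlying category of $\calL$ is free on the 1-cells $[f]$ and $w^*$. We omit $\iota$ from the notation for 1-cells. A homomorphism $j\colon\calK\to\calK'$ of 2-categories will be called a \emph{localization} if there is a biequivalence $Q\colon\calK'\to\calL$, bijective on objects, with $Qj\cong\iota$ in $\Icon$.

The next lemma is the usual calculus of mates \cite{Kelly}.

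\begin{lma}\label{loc}
Let $j\colon\calK\to\calK'$ be a localization and let $\calM$ be a 2-category.
\begin{enumerate}
\item Restriction along $j$ is an equivalence from $\Icon(\calK',\calM)$ to the category of homomorphisms $\calK\to\calM$ that send $\frW$ to equivalences, and icons that are invertible on $\frW$.
\item Restriction along $j$ is bijective on the pseudo transformations between two given homomorphisms $\calK'\to\calM$.
\item Let $\alpha,\alpha'$ be pseudo transformations and $t,t'$ icons on $\calK'$, with 2-cells $\mu_x$ as in (\ref{mu}). If (\ref{mu}) holds on the image of $j$, then it holds for all 1-cells.
\end{enumerate}
\end{lma}

\begin{proof}
For (1) and (2), facts (T3) and (T4) reduce us to $j=\iota$ and to 2-functors. A 2-functor on $\calK$ that sends $\frW$ to equivalences extends to $\calL$ by a choice of adjoint inverses. View an icon $t$ as a 2-functor into arrows. To extend it we must give components $t_{w^*}$ that are compatible with the units and counits. Such a component exists if and only if $t_w$ is invertible, and it is then the mate of $t_w^{-1}$. In the same way, by viewing a pseudo transformation $\alpha$ as a 2-functor into cylinders, we see that $\alpha_{w^*}$ can and must be the mate of $\alpha_w^{-1}$. This mate is invertible because the units and counits are.

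For (3), the 1-cells that satisfy (\ref{mu}) are closed under composition and isomorphism. Suppose that (\ref{mu}) holds for an equivalence $p$ and for $qp$. Substitute the equation for $p$ into the one for $qp$, and cancel the invertible 2-cells $\alpha_p$ and $t_p$. The result is the equation for $q$ whiskered with an equivalence, so (\ref{mu}) holds for $q$. In particular it holds for $p^*$. Every 1-cell of $\calK'$ is isomorphic to a composite of 1-cells $jf$ and $(jw)^*$, so we are done.
\end{proof}

If $G\colon\bbX\to\bbD$ is strict and $\bar G$ sends $\frW$ to equivalences, we write $\tilde G\colon\calL\to\St\bbD$ for a 2-functor that extends $\bar G$. It is unique up to an invertible icon.

\subsection{The two universal properties}
Let $\WGDbl_{\ps,v,W}(\bbX,\bbD)$ be the category of pseudo-functors that send $W$ to precompanions, and \emph{vertical $W$-transformations}, by which we mean vertical transformations whose cells $t_w$ are vertically invertible for $w\in W$. In \cite[Section 4]{PP2} the latter are described by asking for cells between the inverses which are compatible with the units and counits. By the proof of Lemma \ref{loc}, this is the same condition.

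\begin{dfn}\label{fr}
A strict functor $G\colon\bbX\to\bbD$ to a weakly globular double category is \emph{$W$-friendly} if for each class $b$ there is a 1-cell $\rho_b$ of $\St\bbD$ with domain $\bar Gb$ that has the following property. For every $w\colon x\to b$ in $\frW$ and every object $A\in x$, there is a horizontal isomorphism $\delta$ with domain $GA$ such that
\[
\rho_b\,\bar Gw\cong[\delta].
\]
We write $\WGDbl_{\st,h,W}(\bbX,\bbD)$ for the category of $W$-friendly functors and all horizontal transformations between them.
\end{dfn}

Taking $w=1$ shows that $\rho_b$ is an equivalence. It follows that $\bar G$ sends $\frW$ to equivalences. The composite of a $W$-friendly functor with any strict functor is again $W$-friendly.

\begin{dfn}
Let $J\colon\bbX\to\bbY$ be a strict functor, with $\bbY$ weakly globular. It has the \emph{vertical universal property} if it sends $W$ to precompanions and
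\[
J^*\colon\WGDbl_{\ps,v}(\bbY,\bbD)\to\WGDbl_{\ps,v,W}(\bbX,\bbD)
\]
is an equivalence for every weakly globular $\bbD$. It has the \emph{horizontal universal property} if it is $W$-friendly and
\[
J^*\colon\WGDbl_{\st,h}(\bbY,\bbD)\to\WGDbl_{\st,h,W}(\bbX,\bbD)
\]
is an equivalence for every weakly globular $\bbD$.
\end{dfn}

We now compare Definition \ref{fr} with \cite[Section 6]{PP2}. Let $\bbX=H\bfC$, and suppose that $W$ contains the identities. The category $\nabla W$ has the elements of $W$ as objects, and an arrow $u\colon wu\to w$ whenever $w$ and $wu$ are in $W$. A \emph{$W$-friendly structure} on $G$ consists of a functor $\Gamma$ from $\nabla W$ to the category of companion pairs in $\bbD$ with their binding cells, and horizontal isomorphisms $\gamma_w\colon\Gamma(w)\to G(\operatorname{dom}w)$. The horizontal part $h_u$ of $\Gamma(u)$ must satisfy $\gamma_w\circ h_u=Gu\circ\gamma_{wu}$. A morphism $(G,\Gamma,\gamma)\to(G',\Gamma',\gamma')$ consists of a horizontal transformation $a\colon G\Rightarrow G'$ and a horizontal transformation $\Gamma\Rightarrow\Gamma'$ which corresponds to $a$ under $\gamma$ and $\gamma'$, and whose cells respect the binding cells.

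\begin{prop}\label{compare}
Forgetting the structure is a fully faithful functor from this category onto the category $\WGDbl_{\st,h,W}(H\bfC,\bbD)$ of Definition \ref{fr}.
\end{prop}

\begin{proof}
Binding cells for a horizontal arrow $h$ amount to 2-cells $\psi\colon1\Rightarrow[h]$ and $\chi\colon[h]\Rightarrow1$ in $\St\bbD$. The two binding equations say that $\chi\cdot\psi=1$ and $\psi\cdot\chi=1$. So a companion pair with its binding cells is the same as a horizontal arrow $h$ with an invertible $\chi\colon[h]\Rightarrow1$. Composition of pairs corresponds to horizontal composition of these 2-cells.

Given a structure, put $\rho_B=[\gamma_{1_B}^{-1}]$. For $w\colon A\to B$ in $W$, the arrow $w\to1_B$ of $\nabla W$ gives $[\gamma_{1_B}^{-1}\circ Gw\circ\gamma_w]\cong1$. Hence $\rho_B[Gw]\cong[\gamma_w^{-1}]$, and $G$ is $W$-friendly.

Conversely, choose isomorphisms $\rho_B[Gw]\cong[\delta_w]$ for all $w\in W$. Put $\gamma_w=\delta_w^{-1}$ and $h_u=\delta_w\circ Gu\circ\delta_{wu}^{-1}$. Let $\chi_u\colon[h_u]\Rightarrow1$ be the unique 2-cell whose whiskering with $[\delta_{wu}]$ is
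\[
[h_u][\delta_{wu}]\cong[\delta_w][Gu]\cong\rho_B[Gw][Gu]\cong\rho_B[G(wu)]\cong[\delta_{wu}].
\]
By uniqueness, $(h_u,\chi_u)$ is functorial in $u$. This gives a structure.

Finally, let $a\colon G\Rightarrow G'$ be given. The components of $\Gamma\Rightarrow\Gamma'$ must be $n_w=(\gamma'_w)^{-1}\circ a_{\operatorname{dom}w}\circ\gamma_w$, and naturality of $a$ gives $h'_u\circ n_{wu}=n_w\circ h_u$. Each of the two conditions for a cell $n_{wu}\Rightarrow n_w$ to respect the binding cells says that it equals
\[
[n_{wu}]\cong[h'_u][n_{wu}]\cong[n_w][h_u]\cong[n_w],
\]
where the outer isomorphisms come from $\chi'_u$ and $\chi_u$. So this cell exists and is unique, and therefore it is functorial in $u$.
\end{proof}

\subsection{Replacements}
A \emph{denominator} over a class $b$ is a pair $(A,e)$, where $A$ is an object of $\bbX$ and $e\colon\bar A\to b$ is an equivalence in $\calL$. It is \emph{elementary} if $e\cong w[\varphi]$ for some $w\in\frW$ and some horizontal isomorphism $\varphi$ with domain $A$. Let $S_W$ be the set of denominators $(A,w)$ with $w\in\frW$. These are elementary.

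\begin{dfn}\label{repl}
A \emph{replacement} for $W$ is a family of equivalences $r_b\colon b\to Rb$ in $\calL$, one for each class $b$, with the following properties.
\begin{itemize}
\item[{\bf R1}] For each $(A,w)\in S_W$ over $b$, the denominator $(A,r_bw)$ is elementary.
\item[{\bf R2}] For each finite path $z_i\colon Rb_{i-1}\to Rb_i$ ($1\le i\le n$) in $\calL$, there are $w_0,\dots,w_n\in\frW$ and 1-cells $f_1,\dots,f_n$ of $\calK$ such that $z_iw_{i-1}\cong w_if_i$ in $\calL$.
\end{itemize}
\end{dfn}

Condition {\bf R1} is automatic if each $r_b$ is in $\frW$ and $\frW$ is closed under composition up to isomorphism.

\section{The construction of $\XW$}\label{con}

\subsection{The construction}
Let $S$ be a set of denominators that contains $S_W$. Let $\bfS$ be the category with object set $S$ in which the arrows $(A,e)\to(A',e')$ are the horizontal arrows $A\to A'$ of $\bbX$. The projection $\pi\colon\bfS\to h\bbX$ is an equivalence of categories. Applying (T1) to the homomorphism $\iota[\pi-]$ gives a homomorphism
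\[
P_S\colon\bfS\to\calL,\qquad P_S(f)=e'[f]e^*\quad\mbox{for }f\colon(A,e)\to(A',e').
\]
We put $\bbX_S=\bbE(P_S)$. So there is a vertical arrow between two denominators when they lie over the same class, and a cell is a 2-cell between the corresponding 1-cells $e'[f]e^*$ of $\calL$. There is a strict functor
\[
J\colon\bbX\to\bbX_S,\qquad JA=(A,1),\quad Jf=f,\quad J\xi=\iota[\xi],
\]
with $P_SJ=\iota[-]$. It is bijective on classes, and $hJ$ is an equivalence. For $s=(A,e)$, the arrow $\Id_A$ gives a horizontal isomorphism $\varphi_s\colon JA\to s$ with $P_S\varphi_s\cong e$.

We will use two instances of this construction.

\begin{dfn}
Given a replacement $r$, we define $\XW=\bbX_{S_r}$, where
\[
S_r=S_W\cup\{(A,r_b^*w)\mid b\mbox{ is a class and }(A,w)\in S_W\mbox{ lies over }Rb\}.
\]
\end{dfn}

If every $r_b$ is an identity, then $S_r=S_W$. For $\bbX=H\bfC$ we then get the objects and arrows of the double category $\CW$ of \cite{PP2}, except that each identity in $W$ occurs twice as an object.

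The second instance is defined for every $W$. Let $\bfS^+$ be the disjoint union of the category $\bfS$ for $S=S_W$ and one copy of the ordinal $\{0<\dots<n\}$ for each path $(z_1,\dots,z_n)$ in $\calL$. Extend $P_{S_W}$ to $P^+\colon\bfS^+\to\calL$ by sending each ordinal to its path, and put $\bbX^+=\bbE(P^+)$. This contains $\bbX_{S_W}$, so we have $J\colon\bbX\to\bbX^+$.

\subsection{Some basic properties}

\begin{prop}\label{basic}
Let $\bbY$ be $\bbX^+$ or $\XW$. Then $\bbY$ is weakly globular, $\bar J$ is a localization, and $J$ is $W$-friendly. Moreover, $\tilde Je\cong[\varphi_s]$ for each denominator $s=(A,e)$ that is an object of $\bbY$.
\end{prop}

\begin{proof}
Let $P$ be $P^+$ or $P_{S_r}$. Clearly $P^+$ lifts paths. For $P_{S_r}$, let $y_i\colon b_{i-1}\to b_i$ be a path in $\calL$, and apply {\bf R2} to $z_i=r_{b_i}y_ir_{b_{i-1}}^*$. Each of the resulting 1-cells $f_i$ is isomorphic to a single horizontal arrow, and these arrows form a staircase in $\bbX$. Straighten it to a path $f'_i\colon A_{i-1}\to A_i$. This is a path in $\bfS$ through the objects $(A_i,r_{b_i}^*w_i)$, and
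\[
P(f'_i)\cong r_{b_i}^*w_if_iw_{i-1}^*r_{b_{i-1}}\cong y_i.
\]
So in both cases Lemma \ref{lift} applies. Since $\hat P\bar J=\iota$, the 2-functor $\bar J$ is a localization.

By Lemma \ref{loc}(1) we have $\hat P\tilde J\cong1$. Hence $\hat P\tilde Je\cong e\cong\hat P[\varphi_s]$. As $\hat P$ is locally fully faithful, $\tilde Je\cong[\varphi_s]$. For $s\in S_W$ this says that $J$ is $W$-friendly with $\rho_b=1$.
\end{proof}

\subsection{Extending functors}
The following proposition does not require $\bbX_S$ to be weakly globular.

\begin{prop}\label{extend}
Let $G\colon\bbX\to\bbD$ be a strict functor, with $\bbD$ weakly globular, such that $\bar G$ sends $\frW$ to equivalences. Suppose that we are given equivalences $\sigma_b\colon\bar Gb\to c_b$ in $\St\bbD$ and, for each $s=(A,e)\in S$ over $b$, a horizontal isomorphism $\delta_s$ with domain $GA$ and an invertible 2-cell
\[
\theta_s\colon\sigma_b\,\tilde Ge\Rightarrow[\delta_s].
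\]
\begin{enumerate}
\item There is a strict functor $F\colon\bbX_S\to\bbD$ with a horizontal isomorphism $G\cong FJ$.
\item If $\sigma_b=1$, $\delta_{JA}=\Id_{GA}$ and $\theta_{JA}$ is the unit constraint for all $b$ and $A$, then $FJ=G$.
\item If $S=S_W$, then $F$ extends to $\bbX^+$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $F\colon\bfS\to h\bbD$ by letting $Fs$ be the codomain of $\delta_s$ and putting $Ff=\delta_{s'}\circ Gf\circ\delta_s^{-1}$ for $f\colon s\to s'$. Then $\delta$ is a natural isomorphism $hG\,\pi\Rightarrow F$. Let $\Phi=\tilde G^\sigma\colon\calL\to\St\bbD$ be given by (T1). There are two pseudo transformations out of the homomorphism $[G\pi-]=\tilde G\iota[\pi-]$ on $\bfS$, namely
\[
\varepsilon\colon[G\pi-]\Longrightarrow\tilde GP_S\Longrightarrow\Phi P_S
\qquad\mbox{and}\qquad
[\delta]\colon[G\pi-]\Longrightarrow[F-].
\]
The components of $\varepsilon$ are the equivalences $\sigma_b\tilde Ge$. By (T2) there is an invertible icon $\lambda\colon\Phi P_S\Rightarrow[F-]$ with
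\begin{equation}\label{lam}
[\delta]_f\cdot(\lambda_f*\theta_s)=(\theta_{s'}*[Gf])\cdot\varepsilon_f.
\end{equation}
Since $\Phi P_S$ is a representation of $\bbX_S$, Lemma \ref{glue} extends $F$ to a strict functor for which $\lambda$ is natural in all cells.

For $f\in\bbX(x,y)$ we have $\varepsilon_{Jf}=\sigma_{[f]}$. Put $\alpha_x=\sigma_x$ and
\[
\alpha_{[f]}=\sigma_{[f]}\cdot(\lambda_{Jf}^{-1}*\sigma_x)\colon[FJf]\,\sigma_x\Rightarrow\sigma_y\,[Gf].
\]
This is natural in the cells of $\bbX$ and compatible with the constraints, because $\sigma$ and $\lambda$ are. So it defines a pseudo transformation $\bar G\Rightarrow\overline{FJ}$. With $a_A=\delta_{JA}$ and $\kappa_A=\theta_{JA}$, equation (\ref{lam}) becomes (\ref{shadow}). By Lemma \ref{trafo}(1) and (2), $a$ is a horizontal isomorphism $G\Rightarrow FJ$. This proves (1).

In case (2), $FJ$ and $G$ agree on $h\bbX$, each $a_A$ is an identity, and $a_v=\id_{Gv}$. So (\ref{hnat}) gives $FJ\xi=G\xi$ for every cell $\xi$.

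For (3), consider the ordinal that belongs to a path $(z_1,\dots,z_n)$. Since $\bbD$ is weakly globular, there is a composable path $(g_1,\dots,g_n)$ in $\bbD$ with isomorphisms $\Phi z_i\cong[g_i]$. Define $F$ on the ordinal by this path. The ordinal is free on a graph, so these isomorphisms determine an invertible icon $\Phi P^+\Rightarrow[F-]$ on it. Having extended $F$ and $\lambda$ to $\bfS^+$, we apply Lemma \ref{glue} to $\bbX^+$.
\end{proof}

\section{The universal properties of $\XW$}\label{univ}

\subsection{The vertical universal property}

\begin{prop}\label{vertical}
Let $J\colon\bbX\to\bbY$ be a strict functor between weakly globular double categories. If $\bar J$ is a localization, then $J$ has the vertical universal property. In particular, this holds for $\bbX^+$ and for $\XW$.
\end{prop}

\begin{proof}
By Theorem \ref{PP}, the functor $J^*\colon\WGDbl_{\ps,v}(\bbY,\bbD)\to\WGDbl_{\ps,v}(\bbX,\bbD)$ is equivalent to
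\[
\bar J^*\colon\Icon(\St\bbY,\St\bbD)\to\Icon(\calK,\St\bbD).
\]
Under this equivalence, sending $W$ to precompanions corresponds to sending $\frW$ to equivalences, and vertical $W$-transformations correspond to icons that are invertible on $\frW$. Now apply Lemma \ref{loc}(1).
\end{proof}

This gives the part of the theorem of Paoli and Pronk that holds with no hypothesis at all.

\begin{thm}\label{always}
For every class $W$, the $W$-friendly functor $J\colon\bbX\to\bbX^+$ has the vertical universal property, and every $W$-friendly functor $\bbX\to\bbD$ is horizontally isomorphic to $FJ$ for some strict $F\colon\bbX^+\to\bbD$.
\end{thm}

\begin{proof}
Use Proposition \ref{vertical}, and Proposition \ref{extend} with $S=S_W$ and $\sigma_b=\rho_b$.
\end{proof}

\subsection{The horizontal and the double universal property}
In this subsection we fix a replacement $r$ and a weakly globular $\bbD$.

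\begin{dfn}\label{normal}
A strict functor $G\colon\bbX\to\bbD$ is \emph{normal} if $\bar G$ sends $\frW$ to equivalences and, for each $(A,e)\in S_r$, there is a horizontal isomorphism $\delta$ with domain $GA$ such that $\tilde Ge\cong[\delta]$. The double category $\bbHom_W(\bbX,\bbD)$ consists of the normal functors, all horizontal transformations between them, the vertical $W$-transformations, and all modifications.
\end{dfn}

Normal functors are $W$-friendly with $\rho_b=1$. When every $r_b$ is an identity, the converse holds too.

\begin{prop}\label{objects}
The normal functors are exactly the functors $FJ$ with $F\colon\XW\to\bbD$ strict. Every $W$-friendly functor is horizontally isomorphic to a normal one.
\end{prop}

\begin{proof}
The 2-functor $\bar F\tilde J$ extends $\overline{FJ}$, and $\bar F\tilde Je\cong[F\varphi_s]$ by Proposition \ref{basic}. So $FJ$ is normal. Conversely, a normal functor has this form by Proposition \ref{extend}(2).

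Let $G$ be $W$-friendly, and put $\sigma_b=\rho_{Rb}\,\tilde Gr_b$. Let $(A,e)\in S_r$ lie over $b$. Then $(A,r_be)$ is elementary, by {\bf R1} if $(A,e)\in S_W$ and by the definition of $S_r$ otherwise. Write $r_be\cong w[\varphi]$ with $\varphi\colon A\to A'$ a horizontal isomorphism and $w\in\frW$. There is a horizontal isomorphism $\delta$ with domain $GA'$ and $\rho_{Rb}\,\bar Gw\cong[\delta]$. Hence
\[
\sigma_b\,\tilde Ge\cong\rho_{Rb}\,\bar Gw\,[G\varphi]\cong[\delta\circ G\varphi],
\]
and Proposition \ref{extend}(1) applies.
\end{proof}

\begin{prop}\label{arrows}
Let $F,F'\colon\XW\to\bbD$ be strict. Every horizontal transformation $a\colon FJ\Rightarrow F'J$ extends uniquely to a horizontal transformation $F\Rightarrow F'$.
\end{prop}

\begin{proof}
Choose base objects in $\bbX$, and use their images as base objects in $\XW$. Let $(\alpha,\kappa)$ be the based shadow of $a$. Since $hJ$ is an equivalence, $a$ extends uniquely to a natural transformation $\tilde a\colon hF\Rightarrow hF'$. Since $\bar J$ is a localization, $\alpha$ extends uniquely to a pseudo transformation $\tilde\alpha\colon\bar F\Rightarrow\bar F'$, by Lemma \ref{loc}(2).

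Now $[\tilde a]$ and the restriction of $\tilde\alpha$ to $h\XW$ are pseudo transformations between the same two homomorphisms. Equation (\ref{shadow}) says that $\kappa$ is an invertible modification between their restrictions along $hJ$. As $hJ$ is an equivalence, $\kappa$ extends uniquely to an invertible modification $\tilde\kappa$. Explicitly, $\tilde\kappa_s$ is determined by (\ref{shadow}) for $f=\varphi_s$. So $(\tilde\alpha,\tilde\kappa)$ is a based shadow of $\tilde a$, and by Lemma \ref{trafo}(1) it gives an extension of $a$.

The based shadow of any other extension restricts to $(\alpha,\kappa)$. By the three uniqueness statements above, it equals $(\tilde\alpha,\tilde\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
The functor $J^*$ is surjective on objects by Proposition \ref{objects}, and bijective on horizontal arrows by Proposition \ref{arrows}. It is bijective on vertical arrows by Lemma \ref{trafo}(3) and Lemma \ref{loc}(1). Fix a boundary in $\bbHom(\XW,\bbD)$. By Lemma \ref{trafo}(4), its modifications are the families $\mu_x$ that satisfy (\ref{mu}) on $\St\XW$, and the modifications of the restricted boundary are the families that satisfy it on the image of $\bar J$. These are the same by Lemma \ref{loc}(3).

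For the last statement, choose a preimage of each object. Unique lifting extends this choice to a strict section $T$ of $J^*$. Lifting horizontal identity arrows and cells gives a horizontal isomorphism $TJ^*\cong1$, and lifting vertical identities gives a vertical one.
\end{proof}

\subsection{Necessity of a replacement}

\begin{prop}\label{necessary}
If some $J'\colon\bbX\to\bbY$ has the horizontal universal property, then $W$ has a replacement.
\end{prop}

\begin{proof}
We first show that every connected component of $h\bbY$ meets the image of $J'$. Apply Section \ref{EP} to the map from the discrete category $\{0,1\}$ to the terminal 2-category. This gives a weakly globular double category. A strict functor from $\bbY$ into it is a function from the components of $h\bbY$ to $\{0,1\}$, and there are no horizontal transformations between distinct such functors. If a component missed the image of $J'$, two distinct functors would have the same restriction to $\bbX$. This contradicts the fullness of $(J')^*$.

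Next we test against $\bbX^+$. Since $J\colon\bbX\to\bbX^+$ is $W$-friendly, there is a strict $F\colon\bbY\to\bbX^+$ with a horizontal isomorphism $a\colon J\Rightarrow FJ'$. The objects $FJ'A$ lie in $S_W$, which spans a union of components of $\bfS^+$. By the first step, \emph{$F$ sends every object of $\bbY$ into $S_W$.}

Put $Q=\widehat{P^+}\bar F\colon\St\bbY\to\calL$. Applying $\widehat{P^+}$ to a shadow of $a$ gives a pseudo transformation $\iota\Rightarrow Q\overline{J'}$. By Lemma \ref{loc}(2) it extends to a pseudo transformation
\[
\beta\colon1_\calL\Rightarrow Q\widetilde{J'},\qquad \beta_{\bar A}\cong P^+(a_A),
\]
whose components are equivalences. Let $\rho_b\colon\overline{J'}b\to c_b$ be as in Definition \ref{fr} for $J'$. We claim that
\[
Rb=Qc_b,\qquad r_b=Q(\rho_b)\,\beta_b
\]
is a replacement.

For {\bf R1}, let $(A,w)\in S_W$ lie over $b$. Choose a horizontal isomorphism $\delta$ with domain $J'A$ and $\rho_b\,\overline{J'}w\cong[\delta]$. Then
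\[
r_bw\cong Q(\rho_b\,\overline{J'}w)\,\beta_{\bar A}\cong P^+(F\delta)\,P^+(a_A)\cong P^+(F\delta\circ a_A).
\]
Here $F\delta\circ a_A$ is an isomorphism from $(A,1)$ to some $(A',w')\in S_W$. So it is given by a horizontal isomorphism $\varphi\colon A\to A'$ of $\bbX$, and $r_bw\cong w'[\varphi]$.

For {\bf R2}, let $z_i\colon Rb_{i-1}\to Rb_i$ be a path in $\calL$. Define a path $y_i\colon c_{b_{i-1}}\to c_{b_i}$ in $\St\bbY$ by
\[
y_i=\rho_{b_i}\,\widetilde{J'}(r_{b_i}^*z_ir_{b_{i-1}})\,\rho_{b_{i-1}}^*.
\]
The pseudo transformation $\beta$ shows that $Qy_i\cong z_i$. Since $\bbY$ is weakly globular, there is a composable path $(g_1,\dots,g_n)$ in $\bbY$ with $[g_i]\cong y_i$. Its image under $F$ is a path $f_i\colon(A_{i-1},w_{i-1})\to(A_i,w_i)$ through objects of $S_W$. Therefore $z_i\cong P^+(f_i)=w_i[f_i]w_{i-1}^*$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
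Statement (2) implies (1), and (1) implies (3) by Proposition \ref{necessary}. Assume (3). By Proposition \ref{basic}, $\XW$ is weakly globular and $J$ is $W$-friendly. It has the vertical universal property by Proposition \ref{vertical}, and the horizontal one by Propositions \ref{objects} and \ref{arrows}.
\end{proof}

The two properties are related as follows.

\begin{cor}
Let $J'\colon\bbX\to\bbY$ have the horizontal universal property. Then $\widetilde{J'}\colon\calL\to\St\bbY$ is a biequivalence, and $J'$ has the vertical universal property if and only if it is bijective on classes.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $\XW$ exists. The two horizontal universal properties give a horizontal equivalence $F\colon\XW\to\bbY$ with $FJ\cong J'$. Taking shadows, we see that $\bar F$ is a biequivalence and that $\bar F\bar J$ is equivalent to $\overline{J'}$. By Lemma \ref{loc}(2), $\widetilde{J'}$ is equivalent to $\bar F\tilde J$, which is a biequivalence. If $J'$ is bijective on classes, then $\overline{J'}$ is a localization by (T3), and Proposition \ref{vertical} applies. Conversely, if $J'$ has the vertical property, then $\bbY$ is vertically equivalent to $\XW$ under $\bbX$. A vertical equivalence is bijective on classes, and so is $J$.
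\end{proof}

\section{Examples}\label{egs}

\subsection{Right fractions}
When no objects need to be replaced, it suffices to consider paths of length one.

\begin{prop}\label{ore}
The following are equivalent.
\begin{enumerate}
\item The family $r_b=1_b$ is a replacement.
\item Every 1-cell of $\calL$ is isomorphic to $fw^*$ for some $f$ in $\calK$ and $w\in\frW$.
\item For composable $v,w\in\frW$ there are $u$ in $\calK$ and $w'\in\frW$ with $wvu\cong w'$ in $\calL$; and for $f$ in $\calK$ and $w\in\frW$ with a common codomain there are $g$ in $\calK$ and $v\in\frW$ with $fv\cong wg$ in $\calL$.
\end{enumerate}
\end{prop}

\begin{proof}
The case $n=1$ of {\bf R2} gives (2). Assume (2). Condition {\bf R1} is trivial. For {\bf R2}, put $w_n=1$, and choose $f_i$ and $w_{i-1}$ by descending induction so that $w_i^*z_i\cong f_iw_{i-1}^*$. This gives (1). Applying (2) to $(wv)^*$ and to $w^*f$ gives (3).

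Finally, assume (3). The generators of $\calL$ have the form in (2), so we only need to compose two such 1-cells $gv^*$ and $fw^*$. Choose $fv'\cong vf'$ and $wv'u\cong w'$ with $v',w'\in\frW$. Then $gv^*fw^*\cong gf'(wv')^*\cong gf'u\,(w')^*$.
\end{proof}

\begin{eg}
Condition (3) follows from the axioms [WB2] and [WB3] of \cite{PS}, which ask for the same isomorphisms to exist in $\Bic\bbX$. In particular it holds whenever $W$ admits a bicalculus of right fractions in $\Bic\bbX$ in the sense of \cite{Pr}. So $\XW$ exists in that case and has all three universal properties. This includes the case $\bbX=H\mathcal{C}$ for a 2-category $\mathcal{C}$.
\end{eg}

\subsection{Categories with weak equivalences}

\begin{proof}[Proof of Theorem \ref{maincat}]
Let $\bbX=H\bfC$. By Proposition \ref{compare}, our horizontal universal property is the one in \cite{PP2}. All 2-cells of $\calL$ are invertible, and the category obtained by identifying isomorphic 1-cells has the universal property of $\bfC[W^{-1}]$. So two 1-cells of $\calL$ are isomorphic precisely when they are equal in $\bfC[W^{-1}]$. Since $W$ contains the isomorphisms and is closed under composition, a denominator is elementary precisely when it is represented by an arrow of $W$. Hence {\bf R1} says that each $r_B$ is represented by an arrow of $W$, and {\bf R2} is the condition in the statement. Now apply Theorem \ref{main}.
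\end{proof}

\begin{eg}
In a category of fibrant objects, every arrow of the homotopy category has the form $fw^{-1}$ with $w$ a weak equivalence \cite{Brown}. So the identities form a replacement.
\end{eg}

\begin{eg}
Let $\bfC$ be a model category and $W$ its class of weak equivalences. Let $r_B\colon B\to RB$ be a weak equivalence to a fibrant object. Given a path through objects $RB_i$, choose trivial fibrations $w_i\colon A_i\to RB_i$ with $A_i$ cofibrant. The objects $A_i$ are both fibrant and cofibrant, so all arrows between them in $\bfC[W^{-1}]$ come from $\bfC$ \cite{Quillen}. Hence every model category has a weakly globular double category of fractions.
\end{eg}

\begin{eg}
Let $\bfC$ be the poset $0\to1\leftarrow2$, and let $W$ consist of the identities and $w\colon2\to1$. The arrow $0\to2$ of $\bfC[W^{-1}]$ is not a right fraction, so the identities do not form a replacement. But $r_0=1_0$, $r_1=1_1$ and $r_2=w$ do, since all arrows between $0$ and $1$ come from $\bfC$. So non-trivial replacements are needed in Theorem \ref{main}.
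\end{eg}

\begin{eg}\label{counter}
Let $\bfC$ be the poset $0\to1\leftarrow2\to3$, with $W$ as in the previous example. The only arrows of $W$ that start or end at $0$ or $3$ are identities. There is an arrow $0\to3$ in $\bfC[W^{-1}]$, but none in $\bfC$. So there is no replacement, and no weakly globular double category has the horizontal universal property for $W$.
\end{eg}

The last example shows that the length of the paths in {\bf R2} cannot be bounded.

\begin{eg}
Fix $n\ge3$. Let $\bfC$ be the poset of pairs $(i,I)$ with $i\in I\subsetneq\{0,\dots,n\}$, where $(i,I)\le(j,I')$ if $i\le j$ and $I\supseteq I'$. Let $W$ consist of the arrows with $i=j$. Write $B_i=(i,\{i\})$, and let $w_{i,I}\colon(i,I)\to B_i$ be the unique arrow.

For $i\le j$ in $I$, conjugating $(i,I)\to(j,I)$ by $w_{i,I}$ and $w_{j,I}$ gives an arrow $u_{ij}\colon B_i\to B_j$ of $\bfC[W^{-1}]$. Comparison with $\{i,j\}$ shows that it does not depend on $I$. Taking $I=\{i,j,k\}$, which is a proper subset as $n\ge3$, gives $u_{jk}u_{ij}=u_{ik}$. Every arrow $(i,I)\to(j,I')$ of $\bfC$ becomes $w_{j,I'}^{-1}u_{ij}w_{i,I}$, and $u_{ii}=1$. So the $u_{ij}$ are the only arrows between the objects $B_i$ in $\bfC[W^{-1}]$.

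Put $r_{(i,I)}=w_{i,I}$. The indices that occur in a path of length less than $n$ through the objects $B_i$ form a proper subset $I$, and the path lifts to the objects $(i,I)$. So {\bf R1} holds, and {\bf R2} holds for all paths of length less than $n$. However, for any choice of $r$, a lift of the path $RB_0\to\dots\to RB_n$ would be a chain $(0,I_0)\le\dots\le(n,I_n)$. This forces $I_0=\{0,\dots,n\}$, which is excluded. So $W$ has no replacement.
\end{eg}

\section{Conclusions}\label{conc}

We have seen that a weakly globular double category of fractions exists precisely when $W$ has a replacement, and that its universal property then extends to the whole hom double category. By Theorem \ref{always}, what can fail for a general $W$ is only the unique extension of horizontal transformations. Example \ref{counter} shows that no other choice of weakly globular double category repairs this.

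One motivation for \cite{PP2} was local smallness. The horizontal hom-sets of $\XW$ are those of $\bbX$, and there is at most one vertical arrow between two objects. The cells between two horizontal arrows are the 2-cells between two 1-cells of $\calL$. So if $\bbX$ has small horizontal hom-sets, then $\XW$ is locally small if and only if $\calL$ has small sets of 2-cells. The hom-categories of $\calL$ need not be essentially small for this. No other model can do better, since the vertical universal property determines these sets of cells.

In the generality of this paper, the cells are given by generators and relations. It would be interesting to know for which replacements they can be represented by diagrams of a fixed shape, as they can in \cite{PP2}.

\end{document}
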